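\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newdefinition{rem}{Remark}[section]
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\ez}{\mathbf e_3}
\newcommand{\ophi}{\overline\varphi}
\newcommand{\orho}{\overline\rho}
\newcommand{\omu}{\overline\mu}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{frontmatter}
\title{Nonlinear Rayleigh--Taylor Instability and Sharp Stability Thresholds for the Abels--Garcke--Gr\"un Model}
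\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stratified rest states of the Abels--Garcke--Gr\"un model in a bounded domain under gravity $g$. Jiang, Lv and Wu recently gave sufficient conditions for their stability and left nonlinear Rayleigh--Taylor instability open. We solve this problem. Every equilibrium whose density $\orho$ increases with height somewhere is nonlinearly unstable for all large $g$, whatever the viscosity, mobility, capillarity and potential. The largest growth rate is asymptotic to the inviscid rate $(g\max\partial_3\orho/\orho)^{1/2}$. We also find the sharp stability criterion when the product of viscosity and mobility is large and, for profiles of positive slope, the critical gravity when the mobility is small. The latter lies strictly below the threshold of the model with zero mobility. For affine profiles we determine exactly when the linearized problem is exponentially stable for all viscosities and mobilities. An example shows that a general profile need not have a single critical gravity.
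\end{abstract}
\end{frontmatter}

\section{Introduction}

A binary fluid at rest can lose stability in two ways. The mixture may lower its free energy by separating into phases. Alternatively, heavy fluid may sink through lighter fluid, which is the Rayleigh--Taylor (RT) instability. Diffuse-interface models contain both mechanisms, since they couple the Navier--Stokes equations to a Cahn--Hilliard equation for the composition.

For fluids of different densities, Abels, Garcke and Gr\"un \cite{AGG} derived such a model (the AGG model) with a solenoidal velocity. With constant viscosity $\nu>0$, constant mobility $m>0$ and gravity $g\ge0$, it reads
\begin{equation}\label{AGG}
\begin{cases}
\rho(\varphi)(\partial_t\bv+\bv\cdot\nabla\bv)-\varrho_1m\nabla\mu\cdot\nabla\bv-\nu\Delta\bv+\nabla p=-\sigma l\Delta\varphi\nabla\varphi-g\rho(\varphi)\ez,\\
\operatorname{div}\bv=0,\qquad \partial_t\varphi+\bv\cdot\nabla\varphi=m\Delta\mu,\qquad
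\mu=\sigma(l^{-1}\Psi'(\varphi)-l\Delta\varphi)
\end{cases}
\end{equation}
in a bounded domain $\Omega\subset\mathbb R^3$ with boundary $\Gamma$. Here $\rho(\varphi)=\varrho_1\varphi+\varrho_2$ with $\varrho_2>\varrho_1>0$. The constants $\sigma,l>0$ measure the surface energy and the interfacial thickness, and $\Psi$ is the bulk potential. Weak solutions of the AGG model were constructed in \cite{ADG}, and local strong solutions in \cite{Gio,Lv}.

\subsection{Problem setting}

We use the setting of Jiang, Lv and Wu \cite{JLW}. An equilibrium profile is a function $\ophi=\ophi(x_3)$ with $|\ophi|<1$ such that
\begin{equation}\label{equil}
\omu:=\sigma(l^{-1}\Psi'(\ophi)-l\partial_3^2\ophi)\quad\text{is affine in }x_3 .
\end{equation}
This condition does not involve $g$, $\nu$ or $m$. We write $\orho=\rho(\ophi)$ and take the traces of $\ophi$ and $\omu$ as Dirichlet data. The perturbation $(\bv,\phi)=(\bv,\varphi-\ophi)$ then solves
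\begin{equation}\label{pert}
\begin{cases}
(\orho+\varrho_1\phi)(\partial_t\bv+\bv\cdot\nabla\bv)-\varrho_1m\nabla(\omu+\widehat\mu)\cdot\nabla\bv-\nu\Delta\bv+\nabla q\\
\qquad=-\sigma l\big(\Delta\phi\nabla(\ophi+\phi)+\Delta\ophi\nabla\phi\big)-g\varrho_1\phi\ez,\\
\operatorname{div}\bv=0,\qquad\partial_t\phi+\bv\cdot\nabla(\ophi+\phi)=m\Delta\widehat\mu,\\
\widehat\mu=\sigma l^{-1}(\Psi'(\ophi+\phi)-\Psi'(\ophi))-\sigma l\Delta\phi,\\
\bv=\mathbf 0,\quad\phi=\Delta\phi=0\quad\text{on }\Gamma .
\end{cases}
\end{equation}
The \emph{RT condition} is
\begin{equation}\label{RT}
\partial_3\ophi>0\quad\text{at some point of }\Omega .
\end{equation}

\subsection{Phase separation}

For $g=0$ and a constant profile, the threshold between stability and instability of \eqref{pert} was found in \cite[Theorems 2.2 and 2.3]{JLW}. For general profiles, \cite[Theorems 2.1 and 2.4]{JLW} give stability when $\nu$ or $m$ is large and one of two coercivity hypotheses holds. No instability result for a nonconstant profile is obtained there.

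We show that, for large $\nu m$, stability is decided by the sign of the lowest eigenvalue of the second variation of the free energy (Theorem \ref{thm-large}). If $\omu+g\varrho_1x_3$ is constant, this criterion holds for all $\nu$ and $m$.

\subsection{Rayleigh--Taylor instability}

Without diffusion, RT instability of smooth density profiles is well understood; see \cite{HG} for inviscid fluids and \cite{JJ} for viscous ones. When $m=0$, system \eqref{AGG} becomes the Navier--Stokes--Korteweg (NSK) system. Its linear threshold was identified by Li and Zhang \cite{LZ}, and nonlinear results on the two sides of the threshold were proved for slabs in \cite{JZZ,Ng}. In these problems the density perturbation of a normal mode is a multiple of $v_3$, and eliminating it leads to a variational problem.

For $m>0$ this structure is lost. Linear analyses and simulations at small density contrast appear in \cite{CMMV,ZTLH}. For \eqref{pert}, \cite[Theorem 2.5]{JLW} proves stability of affine profiles under an explicit upper bound on $g$, and \cite[Section 1.3]{JLW} poses nonlinear RT instability as an open problem.

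Our main result, Theorem \ref{thm-RT}, proves this instability for all large $g$ under the RT condition alone, with the exact asymptotic growth rate. Theorems \ref{thm-small} and \ref{thm-affine} give explicit thresholds for small mobility and for affine profiles. They show that the bound on $g$ in \cite[Theorem 2.5]{JLW} is the best one independent of $\nu$ and $m$, and they improve it for each given $\nu$ and $m$.

\medskip
\noindent\textit{Outline of this paper.} Section \ref{sec-main} states the results and describes the methods. Section \ref{sec-nl} reduces the nonlinear problem to a spectral one. Section \ref{sec-RT} proves RT instability, and Section \ref{sec-thr} derives the thresholds. Appendix \ref{app} constructs a profile with a window of stability.

\section{Main Results}\label{sec-main}

\subsection{Preliminaries}

The following assumptions, which are those of \cite{JLW}, hold throughout.
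\begin{itemize}
\item[$(\mathbf{A0})$] $\Omega\subset\mathbb R^3$ is a bounded domain of class $C^7$.
\item[$(\mathbf{A1})$] $\Psi\in C^8(-1,1)$.
\item[$(\mathbf{A2})$] $\ophi=\ophi(x_3)\in C^5(\overline\Omega)$ satisfies \eqref{equil} and $\|\ophi\|_{L^\infty}<1$.
\end{itemize}
We write $\int=\int_\Omega$, $\|\cdot\|_k$ for the $H^k$ norm, $(\cdot,\cdot)$ for the $L^2$ inner product, and $\|\cdot\|$ for operator norms. Spaces are complexified in spectral arguments. As usual, $L^2_\sigma$ and $H^1_\sigma$ are the closures in $L^2$ and $H^1$ of the solenoidal fields in $C_c^\infty(\Omega)$. Also, $H^2_\sigma=H^1_\sigma\cap H^2$ and $\mathbb P$ is the Leray projection.

Let $A$ be the Dirichlet realization of $-\Delta$, with eigenvalues $0<\lambda_1<\lambda_2\le\cdots$. The domain of $A^2$ is $H^4_{\rm D}=\{\phi\in H^4:\phi=\Delta\phi=0\text{ on }\Gamma\}$. Put
\[
X=L^2_\sigma\times L^2,\qquad D=H^2_\sigma\times H^4_{\rm D},
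\]
and
\begin{gather*}
\kappa=\sigma l,\qquad a=\partial_3\ophi,\qquad V=\sigma l^{-1}\Psi''(\ophi),\qquad \xi=\partial_3\omu=Va-\kappa a'',\\
b=\varrho_1m\xi,\qquad G=\xi+g\varrho_1,\qquad L=\kappa A+V,\qquad K=\kappa(aA+a'')-g\varrho_1=aL-G .
\end{gather*}
The numbers $\xi,b,G$ are constants. The operator $L$ is the second variation of the free energy. It maps $H^4_{\rm D}$ into $H^2\cap H_0^1$, and we denote its lowest eigenvalue by $\ell_1$. For $f\in H^1_0$, integration by parts gives
\begin{equation}\label{ground}
\int\big(\kappa|\nabla(af)|^2+V|af|^2\big)\dd x=\int\big(\kappa a^2|\nabla f|^2+\xi a|f|^2\big)\dd x .
\end{equation}

After $\kappa a'\phi$ is absorbed into the pressure, the linearization of \eqref{pert} is $\partial_tU=\cL U$, where $U=(\bv,\phi)\in D$ and
\[
\cL U=\Big((\mathbb P\orho)^{-1}\mathbb P\big(\nu\Delta\bv+b\,\partial_3\bv+(K\phi)\ez\big),\ -av_3-mAL\phi\Big).
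\]
Its principal part $\operatorname{diag}(\nu(\mathbb P\orho)^{-1}\mathbb P\Delta,-m\kappa A^2)$ is negative and self-adjoint when $L^2_\sigma$ carries the weight $\orho$. The remainder is compact from $D$ to $X$. Hence $\cL$ has compact resolvent and generates an analytic semigroup. We set
\[
\Lambda:=\sup\{\re\zeta:\ \zeta\text{ is an eigenvalue of }\cL\},
\]
and note that the supremum is attained whenever it is finite. The eigenvalue problem is
\begin{equation}\label{eig}
\zeta\orho\bv-\nu\Delta\bv-b\,\partial_3\bv+\nabla q=(K\phi)\ez,\qquad \zeta\phi+av_3+mAL\phi=0 .
\end{equation}
Its first equation implies
\begin{equation}\label{kin}
\re\zeta\,\|\sqrt{\orho}\,\bv\|_0^2+\nu\|\nabla\bv\|_0^2=\re(K\phi,v_3).
\end{equation}

A solution of \eqref{pert} on an interval $I$ always means one in $C(I;D)\cap C^1(I;X)$.

\begin{pro}\label{pro-nl}
(1) If $\Lambda<0$, the equilibrium is \emph{exponentially stable}. That is, there are $c,C>0$ such that every sufficiently small $U_0\in D$ generates a unique global solution of \eqref{pert}, and
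\[
\|U(t)\|_D+\|\partial_tU(t)\|_X\le Ce^{-ct}\|U_0\|_D\qquad(t\ge0).
\]

(2) If $\Lambda>0$, the equilibrium is \emph{nonlinearly unstable}. That is, there are $\epsilon_0,\delta_0>0$ such that, for each $\delta\in(0,\delta_0)$, problem \eqref{pert} has a solution on $[0,T^\delta]$, $T^\delta=\Lambda^{-1}\ln(\delta_0/\delta)$, with
\[
\|\bv(0)\|_2+\|\phi(0)\|_5\le\delta,\qquad\|\phi(T^\delta)\|_0\ge\epsilon_0 .
\]
This solution is continuous in $H^2\times H^5$ and satisfies the compatibility condition $\Delta\widehat\mu|_\Gamma=0$ of \cite{JLW}. If $\Lambda$ exceeds the real part of every eigenvalue of $-mAL$, we can also arrange that $\|v_3(T^\delta)\|_0\ge\epsilon_0$.
\end{pro}

In (1), smallness and decay are measured in $H^2\times H^4$, instead of the space $H^2\times H^5$ used in \cite{JLW}, and no compatibility condition is needed.

\subsection{Nonlinear RT instability}

\begin{thm}\label{thm-RT}
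Fix $\Omega$, $\Psi$, $\ophi$ and all parameters other than $g$. Then
\begin{equation}\label{rate}
\lim_{g\to\infty}\frac{\max\{\Lambda,0\}}{\sqrt g}=\Lambda_*:=\Big(\max_{\overline\Omega}\frac{(\partial_3\orho)_+}{\orho}\Big)^{1/2}.
\end{equation}
In particular, under the RT condition \eqref{RT} there is $g_*$ such that the equilibrium is nonlinearly unstable for every $g>g_*$, and both $\phi$ and $v_3$ escape in $L^2$.
\end{thm}

\begin{rem}
The profile need not be monotone, and none of $\nu,m,\sigma,l,\varrho_1$ has to be small or large. A lower bound on $g$ is unavoidable, by the stability results below. Moreover, $g_*$ cannot in general be chosen to separate stability from instability. Proposition \ref{pro-window} gives a profile satisfying \eqref{RT} that is unstable, stable and again unstable at three increasing values of $g$. Our proof does not provide an explicit $g_*$.
\end{rem}

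\subsection{Stability thresholds}

We begin with the regime of strong dissipation.

\begin{thm}\label{thm-large}
(1) If $\ell_1>0$ and $G^2<4\lambda_1^2\ell_1^2\,\nu m$, then $\Lambda<0$.

(2) If $\ell_1<0$, there is $c_0>0$, independent of $\nu,m,g$, such that $\Lambda>0$ whenever $G^2\le c_0\min\{\nu m,(\nu m)^2\}$.

Thus, if $\nu m$ is large or $G=0$, the equilibrium is exponentially stable for $\ell_1>0$ and nonlinearly unstable for $\ell_1<0$.
\end{thm}

\begin{rem}
Hypotheses (a) and (b) of \cite[Theorem 2.1]{JLW}, which are also used in \cite[Theorem 2.4]{JLW}, give $(ALu,Au)>0$ and $(ALu,u)>0$, respectively, for real $u\in H^4_{\rm D}\setminus\{0\}$. Each implies $\ell_1>0$. Indeed, if $\ell_1\le0$, a minimizer of $(Lu,u)/(A^{-1}u,u)$ is an eigenfunction of $AL$ with a nonpositive eigenvalue.

For the profile $\ophi=\tanh(x_3/(\sqrt2\,l))$ of the potential $\Psi(r)=(1-r^2)^2/4$, we have $\xi=0$ and $a>0$. Hence $\ell_1>0$ in every domain, by \eqref{ground}. This profile is therefore stable for $g<2\lambda_1\ell_1\sqrt{\nu m}/\varrho_1$ and unstable for $g>g_*$.
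\end{rem}

Next we consider small mobility. Under \eqref{RT}, the NSK threshold of \cite{LZ}, expressed in terms of gravity, is
\[
g_{\rm K}:=\inf\Big\{\frac{\kappa\int a^2|\nabla w_3|^2\dd x}{\varrho_1\int a|w_3|^2\dd x}:\ \bw\in H^1_\sigma,\ \int a|w_3|^2\dd x>0\Big\}.
\]
If $a>0$ on $\overline\Omega$, let $0<g_1<g_2\le\cdots\to\infty$ be the eigenvalues of
\[
-\kappa\operatorname{div}(a^2\nabla f)=g_j\varrho_1af,\qquad f\in H_0^1 .
\]

\begin{thm}\label{thm-small}
Fix all parameters other than $m$.

(1) If \eqref{RT} holds and $g>g_{\rm K}$, then $\liminf_{m\to0}\Lambda>0$.

(2) Let $a>0$ on $\overline\Omega$. Then $g_1<g_{\rm K}$. If $g<g_1$, then $\Lambda<0$ for all sufficiently small $m$. If $g>g_1$ and $g\notin\{g_j\}$, then $\Lambda>0$ for all sufficiently small $m$.
\end{thm}

\begin{rem}
For $a>0$ the threshold at small mobility is thus $g_1$, and only the finitely many values $g_j\le g_{\rm K}$ are left undecided. For the other $g\in(g_1,g_{\rm K})$, arbitrarily weak diffusion destabilizes an equilibrium that is linearly stable in the NSK model. For $g<g_1$, no sign is required of $\ell_1$, so the flow can suppress a phase separation that the Cahn--Hilliard equation alone would produce. The proof of (2) uses the Dirichlet condition on the lateral boundary.
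\end{rem}

Finally, let $a>0$ be constant. Then $V=\xi/a$ is constant, $g_1=\kappa a\lambda_1/\varrho_1$ and $\ell_1=\kappa\lambda_1+V$. The hypotheses of \cite[Theorem 2.5]{JLW} amount to $\ell_1>0$ and $g<g_1$. For $\ell_1>0$ and $s>0$, define
\begin{equation}\label{gc}
g_{\rm c}(s):=\inf_{\bw\in H^1_\sigma,\ w_3\ne0}\frac{s\|\nabla\bw\|_0^2+\kappa a^2(L^{-1}w_3,w_3)}{\varrho_1a\,((AL)^{-1}w_3,w_3)}\ \ge\ g_1+\frac{\lambda_1^2\ell_1}{\varrho_1a}\,s .
\end{equation}
The inequality follows by expanding $w_3$ in eigenfunctions of $A$.

\begin{thm}\label{thm-affine}
Let $a$ be a positive constant.

(1) We have $\Lambda<0$ for all $\nu,m>0$ if and only if $\ell_1\ge0$, $g\le g_1$, and at least one of these inequalities is strict. If $\ell_1\ge0$ and $g>g_1$, then $\Lambda>0$ for each $\nu$ and all sufficiently small $m$.

(2) Let $\ell_1>0$ and $\nu m=s$. If $g<g_{\rm c}(s)$, then $\Lambda<0$. If $g>g_{\rm c}(s)$, then $\Lambda>0$, provided that either $\Psi''(\ophi)=0$, or $m$ is sufficiently small with $s$ and $g$ fixed.
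\end{thm}

Hence $g_{\rm c}(\nu m)$ is the exact threshold for all $\nu$ and $m$ when $\Psi''(\ophi)=0$. Otherwise it is the best stability bound that depends on $\nu$ and $m$ only through their product.

\subsection{Strategy of proofs}

For Proposition \ref{pro-nl} we treat \eqref{pert} as a fully nonlinear parabolic equation in the sense of Lunardi \cite{Lun}. Instability comes from the standard construction of a solution that decays backward in time. Such a solution satisfies the compatibility condition automatically.

The main difficulty is to produce an unstable eigenvalue of the non-self-adjoint operator $\cL$, since approximate eigenfunctions do not suffice for this. To prove Theorem \ref{thm-RT}, we eliminate the velocity and detect eigenvalues as zeros of a Fredholm determinant. At the wavelength $g^{-1/8}$, its normalized logarithm converges to an explicit phase-space integral. If the determinant had no zeros in a half-plane containing $\Lambda_*$, Montel's theorem would continue this integral holomorphically past $\Lambda_*$, which is impossible. The idea of forcing spectrum by a singularity of a limiting trace comes from the theory of resonances \cite{Sj} and of operator pencils. Robert \cite[Section 4]{Rob} combines it with Montel's theorem in the latter context.

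Theorem \ref{thm-large} uses an indefinite Lyapunov functional of Chetaev type. Part (1) of Theorem \ref{thm-small} perturbs the NSK growing mode, which is found variationally as in \cite{GT,LZ}. Part (2) uses the NSK potential energy (see \cite{JZZ}) together with a compactness inequality and a homotopy to a system with an exact energy law. Theorem \ref{thm-affine} exploits the fact that destabilizing modes diffuse more slowly than stabilizing ones.

\section{From the Spectrum to the Nonlinear Problem}\label{sec-nl}

This section proves Proposition \ref{pro-nl}. For small $\phi\in L^\infty$, the operator $\mathbb P(\orho+\varrho_1\phi)$ is invertible on $L^2_\sigma$, and its inverse is analytic in $\phi$. Thus \eqref{pert} is equivalent to
\begin{align*}
\partial_t\bv&=\big(\mathbb P(\orho+\varrho_1\phi)\big)^{-1}\mathbb P\big[\nu\Delta\bv+b\,\partial_3\bv+(K\phi)\ez\\
&\qquad\qquad+\varrho_1m\nabla\widehat\mu\cdot\nabla\bv-(\orho+\varrho_1\phi)\bv\cdot\nabla\bv-\kappa\Delta\phi\nabla\phi\big],\\
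\partial_t\phi&=-av_3-\bv\cdot\nabla\phi+m\Delta\widehat\mu .
\end{align*}
By $(\mathbf{A1})$ and $(\mathbf{A2})$, the map $\phi\mapsto\widehat\mu$ is $C^2$ from a small ball of $H^4_{\rm D}$ into $H^2\cap H_0^1$. Multiplication is bounded from $H^1\times H^1$ to $L^2$. The system therefore has the form
\begin{equation}\label{abs}
\partial_tU=\cL U+\cN(U),\qquad\cN(0)=0,\quad\cN'(0)=0,
\end{equation}
where $\cN$ is a $C^2$ map, with bounded second derivative, from a small ball of $D$ into $X$.

For $\beta>\Lambda$, the resolvent $(\zeta-\cL)^{-1}:X\to D$ is bounded on the line $\re\zeta=\beta$. By Plancherel's theorem, $\mathcal Sf(t):=\int_{-\infty}^te^{(t-\tau)\cL}f(\tau)\dd\tau$ satisfies
\begin{equation}\label{maxreg}
\|e^{-\beta t}\mathcal Sf\|_{H^j(I;D)}\le C\|e^{-\beta t}f\|_{H^j(I;X)},\qquad j=0,1,
\end{equation}
for $I=\mathbb R$. By extension and causality, the same holds for $I=(-\infty,T)$.

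\subsection{Stability}

We use \cite[Theorem 9.1.2]{Lun}, which states the following. Suppose that $\cL$ is sectorial with dense domain $D$ and negative spectral bound. Suppose also that $\cN$ is $C^1$ from a neighborhood of $0$ in $D$ to $X$, with locally Lipschitz derivative and $\cN(0)=0$, $\cN'(0)=0$. Then small data in $D$ generate global solutions of \eqref{abs} that satisfy the estimate in Proposition \ref{pro-nl}(1).

These hypotheses have just been checked. For uniqueness in our class, apply \eqref{maxreg} with $\beta=j=0$ to two solutions with the same data. As long as both stay in a small ball of $D$, their difference $W$ satisfies $\|W\|_{L^2(0,T;D)}\le\frac12\|W\|_{L^2(0,T;D)}$. By continuity, they agree for all time.

\subsection{Instability}

Let $\Phi=(\bw,\psi)$ be an eigenvector with eigenvalue $\zeta$, $\re\zeta=\Lambda>0$. By \eqref{kin}, $\psi\ne0$. If $w_3=0$, then $\zeta$ is an eigenvalue of $-mAL$. Multiplying $\Phi$ by a constant, we arrange that $\re\psi\ne0$, and that $\re w_3\ne0$ if $w_3\neq0$. Put $U_1(t)=\re(e^{\zeta t}\Phi)$ and $\beta=3\Lambda/2$. For $Y=X$ or $D$, let $|f|_Y=\|e^{-\beta t}f\|_{H^1((-\infty,0);Y)}$.

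We solve $R=\mathcal S\cN(\epsilon U_1+R)$ in the ball $|R|_D\le\epsilon$. In this ball, $U=\epsilon U_1+R$ satisfies
\[
\|U(t)\|_D\le C\epsilon e^{\Lambda t},\qquad\|e^{-\Lambda t/2}\partial_tU\|_{L^2((-\infty,0);D)}\le C\epsilon .
\]
The bound on $\cN''$ and the chain rule then give
\[
|\cN(\epsilon U_1+R)|_X\le C\epsilon^2,\qquad|\cN(\epsilon U_1+R)-\cN(\epsilon U_1+\widetilde R)|_X\le C\epsilon|R-\widetilde R|_D .
\]
By \eqref{maxreg}, the contraction principle applies for small $\epsilon$. We obtain a solution of \eqref{abs} on $(-\infty,0]$ with
\begin{equation}\label{ancient}
\|U(t)-\epsilon U_1(t)\|_D\le Ce^{3\Lambda t/2}.
\end{equation}

Since $\partial_tR=\cL R+\cN(U)$, the second component of $e^{-\beta t}\partial_tR$ lies in $L^2(H^4_{\rm D})\cap H^1(L^2)$. It is therefore bounded and continuous in $H^2\cap H^1_0$. Consequently $m\Delta\widehat\mu=\partial_t\phi+\bv\cdot\nabla(\ophi+\phi)$ is continuous in $H^1_0$, with norm $O(e^{\Lambda t})$. This gives the compatibility condition. Elliptic regularity, first for $\widehat\mu$ and then for $\phi$, shows that $\phi$ is continuous in $H^5$ and that
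\[
\|\bv(t)\|_2+\|\phi(t)\|_5\le\delta_0e^{\Lambda t}\qquad(t\le0)
\]
for some $\delta_0$.

Choose $t_n\to-\infty$ with $e^{it_n\im\zeta}=1$. By \eqref{ancient}, $e^{-\Lambda t_n}U(t_n)\to\epsilon\re\Phi$. After a time translation and a change of $\delta_0$, we may thus assume that $\phi(0)\ne0$, and that $v_3(0)\ne0$ if $w_3\ne0$. The solutions $U(\cdot-T^\delta)$ have all the required properties.\hfill$\square$

\section{Rayleigh--Taylor Instability}\label{sec-RT}

This section proves Theorem \ref{thm-RT}. Set $h=g^{-1/2}$, $\zeta=z/h$ and $\phi=h\theta$. Then \eqref{eig} becomes
\begin{equation}\label{eigh}
z\orho\bv-h\nu\Delta\bv-hb\,\partial_3\bv+\nabla q=-(J_h\theta)\ez,\qquad(z+hmAL)\theta=-av_3,
\end{equation}
where $J_h=\varrho_1-h^2\kappa(aA+a'')$. Throughout, $h$ is small and constants do not depend on it.

\subsection{Upper bound for the growth rate}

For $\delta>0$, put $a_\delta=(a^2+\delta^2)^{1/2}$ and $\varpi=\varrho_1/a_\delta$. Let $\mathcal E=\int(\orho|\bv|^2+\varpi|\theta|^2)\dd x$. Testing \eqref{eigh} with $\bv$ and $\varpi\theta$ yields
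\[
\mathcal E\re z+hm\re(L\theta,A(\varpi\theta))\le\int|\varrho_1+\varpi a||\theta||v_3|\dd x+Ch^2\|\theta\|_2\|\bv\|_0 .
\]
By elliptic regularity and interpolation, $\re(L\theta,A(\varpi\theta))\ge c_\delta\|\theta\|_2^2-C_\delta\|\theta\|_0^2$. Since $0\le a_\delta+a\le\min\{2a_\delta,2a_++\delta\}$, we also have
\[
\frac{(\varrho_1+\varpi a)^2}{4\orho\varpi}=\frac{\varrho_1(a_\delta+a)^2}{4\orho a_\delta}\le\frac{\varrho_1(a_++\delta)}{\orho}\le\Lambda_*^2+C\delta .
\]
Young's inequality now gives $\re z\le(\Lambda_*^2+C\delta)^{1/2}+C_\delta h$. Letting $h\to0$ and then $\delta\to0$, we obtain
\begin{equation}\label{upper}
\limsup_{h\to0}h\Lambda\le\Lambda_* .
\end{equation}

\subsection{Reduction to a determinant}

Assume from now on that $\Lambda_*>0$. Fix $\gamma\in(0,\Lambda_*)$, and write $\Pi_\gamma=\{z:\re z>\gamma\}$. Define
\[
\ep=(hm\kappa)^{1/4},\qquad Q=(1+\ep^2A)^{-1}.
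\]
Weyl's law for the Dirichlet Laplacian gives
\begin{equation}\label{weyl}
\lim_{h\to0}(2\pi\ep)^3\tr Q^2=|\Omega|\int_{\mathbb R^3}(1+|k|^2)^{-2}\dd k<\infty .
\end{equation}
In particular, the Hilbert--Schmidt norm of $Q$ is $O(\ep^{-3/2})$.

\begin{lem}\label{lem-res}
The following hold uniformly for $z\in\Pi_\gamma$ and small $h$.

(1) The operator $R_h(z)=(z+hmAL)^{-1}:L^2\to H^4_{\rm D}$ exists, and $\|Q^{-2}R_h\|\le C$.

(2) For $\mathbf f\in L^2$, the problem $z\orho\bu-h\nu\Delta\bu-hb\,\partial_3\bu+\nabla q=\mathbf f$ has a unique solution $\bu\in H^2_\sigma$, and
\begin{equation}\label{stokes}
|z|\|\bu\|_0+h\|\bu\|_2\le C\|\mathbf f\|_0 .
\end{equation}
\end{lem}

\begin{proof}
(1) We have $hmAL=\ep^4A^2+hmAV$. By the spectral theorem, $R^0=(z+\ep^4A^2)^{-1}$ satisfies $\|Q^{-2}R^0\|\le C$. Multiplication by $V$ is bounded on $H^2\cap H_0^1$, so $\|hmAVR^0\|\le C\ep^4\|AQ\|\le C\ep^2$. Hence $R_h=R^0(I+hmAVR^0)^{-1}$ has the stated properties.

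(2) Solvability follows from the Lax--Milgram theorem and Stokes regularity. Test the equation with $\bu$. The real part gives $\|\bu\|_0+h^{1/2}\|\nabla\bu\|_0\le C\|\mathbf f\|_0$ and $\re z\,\|\bu\|_0\le C\|\mathbf f\|_0$. The imaginary part then gives $|\im z|\|\bu\|_0\le C\|\mathbf f\|_0$. Finally, the Stokes estimate bounds $h\|\bu\|_2$.
\end{proof}

Let $T_h(z)f=u_3$, where $\bu$ is the solution in (2) with $\mathbf f=f\ez$. Problem \eqref{eigh} is equivalent to $\theta=R_haT_hJ_h\theta$. We conjugate by $Q$ and define
\[
M_h(z):=Q^{-1}R_haT_hJ_hQ=QB_hQ+E_h,
\]
where
\[
B_h=\varrho_1(Q^{-2}R_h)aT_h,\qquad E_h=-h^2\kappa\,Q(Q^{-2}R_h)aQ\,(Q^{-1}T_h)\,(aA+a'')Q .
\]
By Lemma \ref{lem-res}, $\|B_h\|\le C/|z|$ and $\|Q^{-1}T_h\|\le C(1+\ep^2/h)\le C\ep^{-2}$. Also $\|(aA+a'')Q\|\le C\ep^{-2}$. Estimating the first two factors $Q$ of $E_h$ in the Hilbert--Schmidt norm, we bound its trace norm by $C\ep^8\ep^{-3}\ep^{-2}\ep^{-2}$. Therefore, on $\Pi_\gamma$,
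\begin{equation}\label{Mbounds}
\|E_h\|_{\rm tr}\le C\ep,\qquad\|M_h\|_{\rm tr}\le C\ep^{-3},\qquad\|M_h\|\le C(|z|^{-1}+\ep).
\end{equation}
The same factorizations show that $M_h$ is holomorphic in the trace norm.

We recall three facts about a trace-class operator $M$ (see \cite{Sim}). First, $|\det(I-M)|\le e^{\|M\|_{\rm tr}}$. Second, $\det(I-M)=0$ exactly when $1$ is an eigenvalue of $M$. Third, $\det(I-M)=\exp(-\sum_{n\ge1}n^{-1}\tr M^n)$ if $\|M\|<1$.

The function $d_h(z):=\det(I-M_h(z))$ is holomorphic on $\Pi_\gamma$, and
\begin{equation}\label{detbound}
|d_h(z)|\le\exp(C\ep^{-3}).
\end{equation}
If $d_h(z)=0$, choose $f\ne0$ with $f=M_hf$. Then $\theta=Qf$ satisfies $\theta=R_haT_hJ_h\theta\in H^4_{\rm D}$. Hence \emph{every zero $z$ of $d_h$ gives an eigenvalue $z/h$ of $\cL$.}

\subsection{Asymptotics of the traces}

For $y\in\Omega$ and $k\in\mathbb R^3\setminus\{0\}$, put
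\[
p(z;y,k)=\frac{\varrho_1a(y)}{\orho(y)}\,\frac{k_1^2+k_2^2}{|k|^2}\,\frac1{z(z+|k|^4)} .
\]

\begin{lem}\label{lem-trace}
For each $z\in\Pi_\gamma$ and $n\ge1$,
\[
\lim_{h\to0}(2\pi\ep)^3\tr M_h(z)^n=\iint_{\Omega\times\mathbb R^3}p(z;y,k)^n\dd y\dd k .
\]
\end{lem}

\begin{proof}
By \eqref{Mbounds}, we may replace $M_h$ by $QB_hQ$. Choose a real $\chi\in C_c^\infty(\mathbb R^3)$ with unit $L^2$ norm. For $y,k\in\mathbb R^3$, let
\[
\psi_{y,k}(x)=\ep^{-3/4}\chi\big((x-y)/\sqrt\ep\big)e^{ik\cdot x/\ep},\qquad x\in\Omega .
\]
Plancherel's theorem gives $\iint_{\mathbb R^6}|(f,\psi_{y,k})|^2\dd y\dd k=(2\pi\ep)^3\|f\|_0^2$. By polarization and the singular value expansion, every trace-class operator $Y$ on $L^2(\Omega)$ satisfies
\begin{equation}\label{coh}
(2\pi\ep)^3\tr Y=\iint_{\mathbb R^6}(Y\psi_{y,k},\psi_{y,k})\dd y\dd k .
\end{equation}

\emph{Step 1: convergence of the integrand.} Fix $y\in\Omega$ and $k\ne0$. For small $\ep$, the function $\psi=\psi_{y,k}$ belongs to $C_c^\infty(\Omega)$ and has norm one. With errors measured in $L^2$, we have
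\[
(\ep\partial)^\alpha\psi=(ik)^\alpha\psi+o(1),\qquad f\psi=f(y)\psi+o(1)\quad\text{for }f\in C(\overline\Omega).
\]
In particular, $Q^{-j}\psi=(1+|k|^2)^j\psi+o(1)$ for $j=1,2$, and $(z+hmAL)\psi=(z+|k|^4)\psi+o(1)$. Applying the uniformly bounded operators $Q$ and $Q^{-2}R_h$, we get
\begin{equation}\label{sym1}
Q\psi=\frac{\psi}{1+|k|^2}+o(1),\qquad Q^{-2}R_h\psi=\frac{(1+|k|^2)^2}{z+|k|^4}\,\psi+o(1).
\end{equation}

To treat $T_h$, let $\mathbf t=\ez-k_3k/|k|^2$ and $\mathbf c=ik\times\mathbf t/|k|^2$, so that $ik\times\mathbf c=\mathbf t$. Set
\[
\bu=\frac{\ep}{z\orho(y)}\operatorname{curl}(\psi\mathbf c)\in H^2_\sigma,\qquad q=-\frac{i\ep k_3}{|k|^2}\psi .
\]
Then $z\orho\bu=\psi\mathbf t+o(1)$, $\nabla q=\psi(\ez-\mathbf t)+o(1)$ and $h\|\bu\|_2=O(\ep^2)$. Thus $\bu$ solves the problem in Lemma \ref{lem-res}(2) with $\mathbf f=\psi\ez+o(1)$. By \eqref{stokes},
\begin{equation}\label{sym2}
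T_h\psi=\frac{k_1^2+k_2^2}{z\orho(y)|k|^2}\,\psi+o(1).
\end{equation}
All factors of $QB_hQ$ are uniformly bounded. Hence \eqref{sym1} and \eqref{sym2} give $((QB_hQ)^n\psi,\psi)\to p^n$. For $y\notin\overline\Omega$, we have $\psi_{y,k}=0$ once $\ep$ is small.

\emph{Step 2: passage to the limit.} For all $y$ and $k$,
\[
|((QB_hQ)^n\psi_{y,k},\psi_{y,k})|\le C^n\|Q\psi_{y,k}\|_0^2 .
\]
By Step 1, $\|Q\psi_{y,k}\|_0^2\to\mathbf 1_\Omega(y)(1+|k|^2)^{-2}$ almost everywhere. By \eqref{coh} with $Y=Q^2$ and by \eqref{weyl}, the integrals of these majorants converge to the integral of their limit. The generalized dominated convergence theorem, applied in \eqref{coh}, completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-RT}}

We claim that $d_h$ has a zero in $\Pi_\gamma$ for all small $h$. Suppose instead that it has none along a sequence $h\to0$.

By \eqref{Mbounds}, there is $Z>\Lambda_*$ such that $\|M_h(z)\|\le1/2$ and $|p|\le1/2$ for $z\in\Pi_Z$ and small $h$. Define
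\[
F_h(z)=(2\pi\ep)^3\sum_{n\ge1}\frac1n\tr M_h(z)^n,\qquad z\in\Pi_Z .
\]
The $n$th term is bounded by $C2^{-n}$, and $d_h=\exp(-(2\pi\ep)^{-3}F_h)$. Since $d_h$ has no zeros, $F_h$ extends holomorphically to $\Pi_\gamma$. By \eqref{detbound}, $\re F_h\ge-C$ there. The family $\{F_h\}$ is therefore normal, and it is bounded on $\Pi_Z$. A subsequence converges locally uniformly to a holomorphic function $F$ on $\Pi_\gamma$. By Lemma \ref{lem-trace},
\begin{equation}\label{F}
F(z)=\sum_{n\ge1}\frac1n\iint_{\Omega\times\mathbb R^3}p^n\dd y\dd k,\qquad z\in\Pi_Z .
\end{equation}

The region $\{a\le0\}$ contributes to \eqref{F} the function
\[
F_-(z)=-\iint_{\{a\le0\}\times\mathbb R^3}\log(1-p)\dd y\dd k .
\]
For $\re z>0$ we have $z(z+|k|^4)\notin(-\infty,0]$. Hence $1-p\notin(-\infty,0]$ where $a\le0$. Moreover, the integrand is $O((1+|k|^4)^{-1})$, locally uniformly in $z$. Thus $F_-$ is holomorphic for $\re z>0$, and $F_+:=F-F_-$ is holomorphic on $\Pi_\gamma$.

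Where $a>0$, the function $t\mapsto p(2Z-t;y,k)$ is a power series with nonnegative coefficients, convergent for $|t|<2Z$. By Tonelli's theorem, there are $\alpha_j\in[0,\infty]$ such that
\begin{equation}\label{tonelli}
\sum_{n\ge1}\frac1n\iint_{\{a>0\}\times\mathbb R^3}p(2Z-t;y,k)^n\dd y\dd k=\sum_{j\ge0}\alpha_jt^j,\qquad0<t<2Z .
\end{equation}
For $t<Z$, the left side equals $F_+(2Z-t)$. Hence the $\alpha_j$ are the Taylor coefficients of $t\mapsto F_+(2Z-t)$, which is holomorphic for $|t|<2Z-\gamma$. It follows that \eqref{tonelli} is finite whenever $2Z-t>\gamma$.

Now take $z=2Z-t\in(\gamma,\Lambda_*)$. Since $\sup_{y,k}p(z;y,k)=\Lambda_*^2/z^2>1$, we have $p>1$ on a nonempty open set. The left side of \eqref{tonelli} is then infinite. This contradiction proves the claim.

Consequently $h\Lambda>\gamma$ for all small $h$. Since $\gamma<\Lambda_*$ was arbitrary, \eqref{upper} gives \eqref{rate}. Under \eqref{RT} we have $\Lambda_*>0$, so $\Lambda\to\infty$, while the spectrum of $-mAL$ does not depend on $g$. Proposition \ref{pro-nl}(2) now gives the remaining assertions.\hfill$\square$

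\section{Stability Thresholds}\label{sec-thr}

\subsection{Proof of Theorem \ref{thm-large}}

Testing the second equation of \eqref{eig} with $L\phi$ and adding \eqref{kin}, we obtain
\[
\re\zeta\,\big(\|\sqrt{\orho}\,\bv\|_0^2+(L\phi,\phi)\big)+\nu\|\nabla\bv\|_0^2+m\|\nabla L\phi\|_0^2=-G\re(\phi,v_3).
\]
If $\ell_1>0$, the right side is at most $|G|(\lambda_1\ell_1)^{-1}\|\nabla L\phi\|_0\|\nabla\bv\|_0$. Under the hypothesis of (1), this forces $\re\zeta<0$.

Part (2) is the case $S=L$ of the next lemma. Let $S=\kappa A+\widetilde V$, where $\widetilde V\in C^2(\overline\Omega)$ is real, and let $P$ be the orthogonal projection onto $\ker S$. For $\phi\in H^4_{\rm D}$ we have $\|\phi-P\phi\|_0\le C\|S\phi\|_0\le C\|\nabla S\phi\|_0$. We may therefore fix $c_1=c_1(S)>0$ such that
\begin{equation}\label{c1}
c_1|(S\phi,\phi)|\le\tfrac14\|\nabla S\phi\|_0^2,\qquad\phi\in H^4_{\rm D}.
\end{equation}

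\begin{lem}\label{lem-chet}
Suppose that $S$ has a negative eigenvalue. Let $\widetilde\cL$ be obtained from $\cL$ by replacing $L$ with $S$ and $K$ with $aS-\widetilde G$, where $\widetilde G\in\mathbb R$. There is $c_0=c_0(\Omega,S,a)>0$ such that, if $\widetilde G^2\le c_0\min\{\nu m,(\nu m)^2\}$, then $\widetilde\cL$ has an eigenvalue with real part at least $c_1m$.
\end{lem}

\begin{proof}
For a real solution of $\partial_tU=\widetilde\cL U$ with data in $D$, put $\eta=S\phi$ and
\[
\mathcal H=\|\sqrt{\orho}\,\bv\|_0^2+(S\phi,\phi)+\delta\|P\phi\|_0^2,
\]
where $\delta\in(0,1]$ will be chosen. Then
\[
\tfrac12\mathcal H'=-\nu\|\nabla\bv\|_0^2-m\|\nabla\eta\|_0^2-\widetilde G(\phi,v_3)-\delta(av_3+mA\eta,P\phi).
\]
Write $x=\sqrt\nu\|\nabla\bv\|_0$, $y=\sqrt m\|\nabla\eta\|_0$, $r=\sqrt m\|P\phi\|_0$ and $\vartheta=(\nu m)^{-1/2}$. Since $\ker S$ is finite-dimensional, \eqref{c1} gives
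\[
c_1m\mathcal H-\tfrac12\mathcal H'\ge x^2+\tfrac34y^2+c_1\delta r^2-C|\widetilde G|\vartheta x(y+r)-C\delta(\vartheta x+y)r .
\]
Take $\delta$ to be a small fixed multiple of $\min\{1,\nu m\}$. Then $C\delta(\vartheta x+y)r\le\frac12(x^2+y^2+c_1\delta r^2)$. The remaining expression is nonnegative if $\widetilde G^2\vartheta^2/\delta$ is small, which is our hypothesis.

Thus $\mathcal H(t)\le e^{2c_1mt}\mathcal H(0)$. Take $\bv(0)=\mathbf 0$, and let $\phi(0)$ be an eigenfunction of $S$ with negative eigenvalue. Then $\mathcal H(0)<0$, so $\|U(t)\|_D\ge ce^{c_1mt}$. The conclusion follows because the growth bound of an analytic semigroup equals its spectral bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm-small}(1)}

We need two standard facts.

\begin{lem}\label{lem-pert}
(1) Let $\mathcal T(t)$ be a norm-continuous family of bounded self-adjoint operators, each the sum of a coercive and a compact operator. Suppose that $\mathcal T(t_1)$ has a negative direction and $\mathcal T(t_2)$ is coercive. Then $\mathcal T(t_0)$ has a kernel for some $t_0$ strictly between $t_1$ and $t_2$.

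(2) Let $\mathcal C_n$ and $\mathcal C$ be holomorphic families of compact operators on a half-plane. Suppose that the $\mathcal C_n$ are locally uniformly bounded and converge pointwise in norm to $\mathcal C$. If $I+\mathcal C$ is invertible somewhere but not at $z_0$, then there are $z_n\to z_0$ such that $I+\mathcal C_n(z_n)$ has a kernel for all large $n$.
\end{lem}

\begin{proof}
In (1), the bottom of the spectrum is continuous in $t$ and changes sign, while the essential spectrum stays positive.

In (2), the convergence is locally uniform by Vitali's theorem. By the analytic Fredholm theorem, $I+\mathcal C$ is invertible on every small circle about $z_0$. So $(I+\mathcal C_n)^{-1}$ is uniformly bounded on such a circle for large $n$. If it existed throughout the disc for infinitely many $n$, the maximum principle would bound it at $z_0$. Then $I+\mathcal C(z_0)$ would be invertible, a contradiction.
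\end{proof}

Give $H^1_\sigma$ and $H_0^1$ the Dirichlet inner product, and identify bounded forms on $H^1_\sigma$ with operators. Fix $\gamma>0$. For $\zeta\in\Pi_\gamma$ and small $m$, put
\[
R^0_m=(\zeta+m\kappa A^2)^{-1},\qquad R_m=(\zeta+mAL)^{-1},
\]
which exist as in Lemma \ref{lem-res}(1). On $H_0^1$ we have $\|mAR^0_m\|\le C\sqrt m$, and multiplication by $V$ is bounded. The identity $R_m-R_m^0=-mAR_m^0VR_m$ thus gives $\|R_m-R_m^0\|_{H_0^1\to H_0^1}\le C\sqrt m$. Moreover, $R^0_m\to\zeta^{-1}$ strongly on $H^1_0$, and in norm from $H^1_0$ to $L^2$.

Substituting $\phi=-R_m(av_3)$ turns \eqref{eig} into $(\mathcal P_m+\mathcal K_m)\bv=0$, where
\begin{align*}
\mathcal P_m[\bv,\bw]&=\zeta(\orho\bv,\bw)+\nu(\nabla\bv,\nabla\bw)+\kappa(\nabla R_m^0(av_3),\nabla(aw_3)),\\
\mathcal K_m[\bv,\bw]&=\kappa(\nabla(R_m-R_m^0)(av_3),\nabla(aw_3))+((\kappa a''-g\varrho_1)R_m(av_3),w_3)-b(\partial_3\bv,\bw).
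\end{align*}
The same formulas define $\mathcal P_0$ and $\mathcal K_0$. Since $\re\mathcal P_m\ge\nu$ and $\mathcal P_m\to\mathcal P_0$ strongly, the inverses converge strongly. The operators $\mathcal K_m$ and $\mathcal K_0$ are compact, and $\mathcal K_m\to\mathcal K_0$ in norm. Hence $\mathcal P_m^{-1}\mathcal K_m\to\mathcal P_0^{-1}\mathcal K_0$ in norm, with locally uniform bounds. By \eqref{ground},
\[
(\mathcal P_0+\mathcal K_0)[\bw,\bw]=\zeta\|\sqrt{\orho}\,\bw\|_0^2+\nu\|\nabla\bw\|_0^2+\frac1\zeta\int\big(\kappa a^2|\nabla w_3|^2-g\varrho_1a|w_3|^2\big)\dd x .
\]
Since $g>g_{\rm K}$, this form has a negative direction for small $\zeta>0$. It is coercive for large $\zeta$. By Lemma \ref{lem-pert}(1), it has a kernel at some $\zeta_0>0$. Take $\gamma<\zeta_0$. Then Lemma \ref{lem-pert}(2) and Stokes regularity give eigenvalues of $\cL$ that converge to $\zeta_0$ as $m\to0$.\hfill$\square$

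\subsection{Proof of Theorem \ref{thm-small}(2)}\label{sec-small}

Let $a>0$ on $\overline\Omega$. Every $\bw\in H^1_\sigma$ satisfies $\int w_3\dd x=0$. The Rayleigh quotient for $g_1$ attains its infimum over functions of mean zero. This infimum exceeds $g_1$, because the first eigenfunction has one sign. Hence $g_{\rm K}>g_1$.

Put $W=G/a$ and $S=L-W$, so that $K=aS$. By \eqref{ground}, the quadratic form of $S$ at $af$ equals
\[
\int\big(\kappa a^2|\nabla f|^2-g\varrho_1a|f|^2\big)\dd x .
\]
Thus $S$ is positive for $g<g_1$, has a negative eigenvalue for $g>g_1$, and is invertible for $g\notin\{g_j\}$. Define
\[
[\eta]:=\sup\{|(a\eta,w_3)|:\ \bw\in H^1_\sigma,\ \|\nabla\bw\|_0=1\}.
\]

\begin{lem}\label{lem-ehr}
For each $\delta>0$ there is $C_\delta$ such that $\|\eta\|_0^2\le\delta\|\nabla\eta\|_0^2+C_\delta[\eta]^2$ for all $\eta\in H^1_0$. In particular, $[\eta]=0$ implies $\eta=0$.
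\end{lem}

\begin{proof}
Otherwise Rellich's theorem yields $\eta\in H^1_0$ with $\|\eta\|_0=1$ and $[\eta]=0$. Testing with $\bw=(-\partial_3\chi,0,\partial_1\chi)$, $\chi\in C_c^\infty(\Omega)$, gives $\partial_1(a\eta)=0$. Since $a\eta\in H^1_0$, Poincar\'e's inequality in the $x_1$ direction gives $\eta=0$, a contradiction.
\end{proof}

For later use, we treat two cases together:
\begin{equation}\label{cases}
\text{(i) }S\text{ is invertible};\qquad\text{(ii) }a\text{ is constant and }\ell_1\ge0 .
\end{equation}
For $\tau\in[0,1]$, let $\cL_\tau$ be obtained from $\cL$ by replacing $AL$ with $A(S+\tau W)$ and keeping $K$. Then $\cL_1=\cL$. Let $m\le1$, and let $(\bv,\phi)$ be an eigenvector of $\cL_\tau$ whose eigenvalue satisfies $\re\zeta\ge0$. With $\eta=S\phi$, the second equation reads
\begin{equation}\label{second}
\zeta\phi+av_3+mA(\eta+\tau W\phi)=0 .
\end{equation}
The constants below are independent of $m$, $\tau$ and the eigenvector.

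\emph{Step 1: a bound on $\zeta$.} From \eqref{kin} we get $\|\nabla\bv\|_0\le C\|\nabla\phi\|_0$, so $\phi\ne0$. Testing \eqref{second} with $A\phi$ gives
\[
\big|\zeta\|\nabla\phi\|_0^2+m\kappa\|\nabla A\phi\|_0^2\big|\le C\|\nabla\phi\|_0^2+Cm\|\nabla\phi\|_0\|\nabla A\phi\|_0 .
\]
Since $\re\zeta\ge0$, the left side is at least $2^{-1/2}(|\zeta|\|\nabla\phi\|_0^2+m\kappa\|\nabla A\phi\|_0^2)$. Hence $|\zeta|\le C_2$ for some constant $C_2$. The momentum equation now implies
\begin{equation}\label{force}
[\eta]\le C\|\nabla\bv\|_0 .
\end{equation}

\emph{Step 2: the energy inequality.} Testing \eqref{second} with $\eta$ and adding \eqref{kin}, we find
\begin{equation}\label{energy}
\re\zeta\,\big(\|\sqrt{\orho}\,\bv\|_0^2+(S\phi,\phi)\big)+\nu\|\nabla\bv\|_0^2+m\|\nabla\eta\|_0^2=-\tau m\re(A(W\phi),\eta).
\end{equation}
We claim that $|(A(W\phi),\eta)|\le C\|\eta\|_0^2$. In case (i), this follows from $\|\phi\|_2\le C\|\eta\|_0$. In case (ii), $W$ is constant and $A$ commutes with $S$. We may then replace $\phi$ by $\phi-P\phi$ and argue in the same way.

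By Lemma \ref{lem-ehr} and \eqref{force}, the right side of \eqref{energy} is at most $\frac m2\|\nabla\eta\|_0^2+Cm\|\nabla\bv\|_0^2$. For small $m$ we conclude that
\begin{equation}\label{energy2}
\re\zeta\,\big(\|\sqrt{\orho}\,\bv\|_0^2+(S\phi,\phi)\big)+\frac\nu2\|\nabla\bv\|_0^2+\frac m2\|\nabla\eta\|_0^2\le0 .
\end{equation}
If $g<g_1$, this forces $(\bv,\phi)=0$. Hence $\Lambda<0$ in that case.

\emph{Step 3: homotopy.} Let $g>g_1$, take $c_1$ from \eqref{c1}, and suppose that $\re\zeta=c_1m/2$. Then \eqref{energy2} gives $\bv=\mathbf 0$ and $\eta=0$. In case (i), it follows that $\phi=0$. In case (ii), $W\phi=L\phi$, and \eqref{second} becomes $(\zeta+\tau mAL)\phi=0$. Since $AL\ge0$, again $\phi=0$.

Together with Step 1, this shows that no $\cL_\tau$ has an eigenvalue on the boundary of the region $\{\re\zeta>c_1m/2,\ |\zeta|<C_2+1\}$. The associated Riesz projections are continuous in $\tau$, so their rank is constant. At $\tau=0$ the rank is positive, by Lemma \ref{lem-chet} with $\widetilde G=0$. Hence it is positive at $\tau=1$, and $\Lambda>0$.\hfill$\square$

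\subsection{Proof of Theorem \ref{thm-affine}}

Here $L$, $K=\kappa aA-g\varrho_1$ and $S=K/a$ are functions of $A$.

(1) If $\ell_1<0$, Theorem \ref{thm-large} gives $\Lambda>0$ for large $\nu m$. If $\ell_1\ge0$ and $g>g_1$, case (ii) in Section \ref{sec-small} gives $\Lambda>0$ for small $m$.

It remains to consider $\ell_1\ge0$ and $g\le g_1$, so that $L,S\ge0$. For $\tau=1$, identity \eqref{energy} reads
\[
\re\zeta\,\big(\|\sqrt{\orho}\,\bv\|_0^2+(S\phi,\phi)\big)+\nu\|\nabla\bv\|_0^2+m(AL\phi,S\phi)=0,
\]
and it holds for all $m$. If $\re\zeta\ge0$, then $\bv=\mathbf 0$. The momentum equation and Lemma \ref{lem-ehr} give $S\phi=0$. Hence $g=g_1$, $\phi$ is a first eigenfunction of $A$, and $\zeta=-m\lambda_1\ell_1$. This requires $\ell_1=0$. Conversely, if $g=g_1$ and $\ell_1=0$, this pair $(\mathbf 0,\phi)$ lies in the kernel of $\cL$.

(2) By \eqref{gc}, the form
\[
\mathfrak q(\bw)=s\|\nabla\bw\|_0^2+a(K(AL)^{-1}w_3,w_3)
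\]
is positive on $H^1_\sigma\setminus\{\mathbf 0\}$ for $g<g_{\rm c}(s)$, and has a negative direction for $g>g_{\rm c}(s)$.

Let $g<g_{\rm c}(s)$, and let $(\bv,\phi)$ solve \eqref{eig} with $\re\zeta\ge0$. Then $\phi=-a(\zeta+mAL)^{-1}v_3$. Let $\beta_j$ be the coefficients of $v_3$ in an orthonormal eigenbasis of $A$. Put $k_j=\kappa a\lambda_j-g\varrho_1$ and $d_j=m\lambda_j(\kappa\lambda_j+V)>0$. Both sequences are nondecreasing. By \eqref{kin},
\begin{equation}\label{modes}
\nu\|\nabla\bv\|_0^2+a\sum_jr(d_j)\frac{k_j}{d_j}|\beta_j|^2\le0,
\end{equation}
where
\[
r(d):=\re\frac d{d+\zeta}=\frac d{d+\re\zeta}\Big(1+\frac{(\im\zeta)^2}{(d+\re\zeta)^2}\Big)^{-1}.
\]
The function $r$ is nondecreasing, with values in $(0,1]$. Let $j_*$ be the first index with $k_{j_*}\ge0$, and set $r_*=r(d_{j_*})$. Then $r(d_j)k_j\ge r_*k_j$ for every $j$. Thus \eqref{modes} implies $r_*\mathfrak q(\bv)/m\le0$. Hence $\bv=\mathbf 0$ and $\phi=0$, which proves $\Lambda<0$.

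Now let $g>g_{\rm c}(s)$, and write $\zeta=mz$ with $\re z>0$. After $\phi$ is eliminated, \eqref{eig} says that $\bv$ is in the kernel of the form
\begin{equation}\label{last}
s(\nabla\bv,\nabla\bw)+a(K(z+AL)^{-1}v_3,w_3)+m^2\big(z(\orho\bv,\bw)-\varrho_1\xi(\partial_3\bv,\bw)\big).
\end{equation}
All terms but the first are compact on $H^1_\sigma$.

If $\Psi''(\ophi)=0$, then $\xi=0$, and \eqref{last} is Hermitian for real $z\ge0$. It equals $\mathfrak q$ at $z=0$. It is coercive for large $z$, since $\|K(z+AL)^{-1}\|\to0$. Lemma \ref{lem-pert}(1) therefore gives a positive eigenvalue of $\cL$.

For general $\xi$, the same argument shows that the sum of the first two terms of \eqref{last} has a kernel at some $z_0>0$, which does not depend on $m$. By Lemma \ref{lem-pert}(2), the full form has a kernel at a point near $z_0$ when $m$ is small. Hence $\Lambda>0$.\hfill$\square$

\appendix
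\renewcommand{\thesection}{\Alph{section}}
\section{An Equilibrium Profile with a Window of Stability}\label{app}

One might hope that every profile satisfying the RT condition has a critical gravity, with stability below it and instability above it. This is false.

\begin{pro}\label{pro-window}
Let $\Omega$ be the unit ball, and fix $\nu,m,\sigma,l,\varrho_1,\varrho_2$. There are a potential $\Psi$, a profile satisfying \eqref{RT}, and numbers $0<g'<g''<g'''$ such that $\Lambda>0$ at $g'$ and $g'''$, while $\Lambda<0$ at $g''$.
\end{pro}

\begin{proof}
For $k\ge\pi$ and small $\epsilon>0$, take
\[
\Psi(r)=\tfrac12l^2k^2(1-r^2),\qquad\ophi=-\epsilon\big(x_3+2k^{-1}\cos kx_3\big).
\]
Then $\omu=\epsilon\kappa k^2x_3$, $L=\kappa(A-k^2)$, and $a=\epsilon a_k$ with $a_k=2\sin kx_3-1$. So \eqref{equil} and \eqref{RT} hold. With $\bu=\epsilon\bv$ and $\gamma=\epsilon g$, problem \eqref{eig} becomes
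\begin{gather*}
\zeta\orho\bu-\nu\Delta\bu-b\,\partial_3\bu+\nabla q=\big(\epsilon^2\kappa(a_kA+a_k'')\phi-\gamma\varrho_1\phi\big)\ez,\\
\zeta\phi+a_ku_3+m\kappa A(A-k^2)\phi=0 .
\end{gather*}
The corresponding operator from $D$ to $X$ is norm-continuous in $(\epsilon,k,\gamma)$ up to $\epsilon=0$, where $\orho=\varrho_2$ and $b=0$. Denote its spectral bound by $\Lambda(\epsilon,k,\gamma)$. The condition $\Lambda<0$ is open in these parameters, by the uniform resolvent bound from $X$ to $D$ on $\re\zeta\ge0$. The condition $\Lambda>0$ is open by the continuity of Riesz projections.

Let $\psi_1$ be the normalized radial eigenfunction of $A$ with eigenvalue $\lambda_1=\pi^2$. At $(0,\pi,0)$ the operator is triangular. Zero is a simple eigenvalue with eigenvector $(\mathbf 0,\psi_1)$, and all other eigenvalues are negative. Let $\zeta(\gamma)$ be the analytic continuation of this eigenvalue to $(0,\pi,\gamma)$, and let $\bw\in H^2_\sigma$ solve $-\nu\Delta\bw+\nabla q=\psi_1\ez$. Differentiating both equations at $\gamma=0$ and testing the second with $\psi_1$, we get $\zeta'(0)=\varrho_1(a_\pi w_3,\psi_1)$. By reflection symmetry, $w_3$ is even in $x_3$. Hence
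\[
\zeta'(0)=-\varrho_1(w_3,\psi_1)=-\varrho_1\nu\|\nabla\bw\|_0^2<0,
\]
because $\psi_1\ez$ is not a gradient. Thus $\Lambda(0,\pi,\gamma'')<0$ for some small $\gamma''>0$.

Fix $k>\pi$ so close to $\pi$ that $\Lambda(0,k,\gamma'')<0$. Since $\Lambda(0,k,0)\ge m\kappa\pi^2(k^2-\pi^2)>0$, there is $\gamma'\in(0,\gamma'')$ with $\Lambda(0,k,\gamma')>0$. Both signs persist for a small $\epsilon>0$. Put $g'=\gamma'/\epsilon$ and $g''=\gamma''/\epsilon$. Theorem \ref{thm-RT} supplies $g'''$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADG} H. Abels, D. Depner, H. Garcke, Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities, J. Math. Fluid Mech. 15 (2013) 453--480.
\bibitem{AGG} H. Abels, H. Garcke, G. Gr\"un, Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities, Math. Models Methods Appl. Sci. 22 (2012) 1150013.
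\bibitem{CMMV} A. Celani, A. Mazzino, P. Muratore-Ginanneschi, L. Vozella, Phase-field model for the Rayleigh--Taylor instability of immiscible fluids, J. Fluid Mech. 622 (2009) 115--134.
\bibitem{Gio} A. Giorgini, Existence and stability of strong solutions to the Abels--Garcke--Gr\"un model in three dimensions, arXiv:2112.01151.
\bibitem{GT} Y. Guo, I. Tice, Linear Rayleigh--Taylor instability for viscous, compressible fluids, SIAM J. Math. Anal. 42 (2010) 1688--1720.
\bibitem{HG} H. J. Hwang, Y. Guo, On the dynamical Rayleigh--Taylor instability, Arch. Ration. Mech. Anal. 167 (2003) 235--253.
\bibitem{JJ} F. Jiang, S. Jiang, On instability and stability of three-dimensional gravity driven viscous flows in a bounded domain, Adv. Math. 264 (2014) 831--863.
\bibitem{JLW} F. Jiang, M. Lv, H. Wu, On the Abels--Garcke--Gr\"un model for incompressible two-phase flows with unmatched densities: phase separation and Rayleigh--Taylor instability, arXiv:2611.12298.
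\bibitem{JZZ} F. Jiang, Y. Zhang, Z. Zhang, On the inhibition of Rayleigh--Taylor instability by capillarity in the Navier--Stokes--Korteweg model, arXiv:2402.07201.
\bibitem{LZ} F. Li, Z. Zhang, Stabilizing effect of capillarity in the Rayleigh--Taylor problem to the viscous incompressible capillary fluids, SIAM J. Math. Anal. 55 (2023) 3287--3315.
\bibitem{Lun} A. Lunardi, Analytic Semigroups and Optimal Regularity in Parabolic Problems, Birkh\"auser, Basel, 1995.
\bibitem{Lv} M. Lv, Local well-posedness of a perturbation problem for the Abels--Garcke--Gr\"un model in three dimensions, arXiv:2506.16105.
\bibitem{Ng} T.-T. Nguyen, Influence of capillary number on nonlinear Rayleigh--Taylor instability to the Navier--Stokes--Korteweg equations, arXiv:2312.05536.
\bibitem{Rob} D. Robert, Non linear eigenvalue problems, arXiv:math-ph/0412015.
\bibitem{Sim} B. Simon, Trace Ideals and Their Applications, 2nd ed., Amer. Math. Soc., Providence, 2005.
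\bibitem{Sj} J. Sj\"ostrand, A trace formula and review of some estimates for resonances, in: Microlocal Analysis and Spectral Theory, Kluwer, Dordrecht, 1997, pp. 377--437.
\bibitem{ZTLH} R. Zanella, G. Tegze, R. Le Tellier, H. Henry, Two- and three-dimensional simulations of Rayleigh--Taylor instabilities using a coupled Cahn--Hilliard/Navier--Stokes model, arXiv:2012.06298.
\end{thebibliography}
\end{document}
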